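# Flatness to All Orders and a Massless Higgs Pair in an Exophobic Pati–Salam Heterotic String Model

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct supersymmetric Minkowski vacua, valid to all orders of perturbation theory, in the exophobic Pati–Salam heterotic string model of Christodoulides, Faraggi and Rizos. The known vacua of this model are flat at cubic order, and keep a Higgs pair light through a cancellation among vacuum expectation values. The new vacua form a family of complex dimension ten with an unbroken $Z_4^R\times Z_2$ symmetry. Throughout the family the observable gauge group and charged spectrum are those of the Minimal Supersymmetric Standard Model. One Higgs pair is massless to all orders without tuning, and only one family has Yukawa couplings at leading order. The derivation uses only the selection rules and the non-vanishing of certain cubic couplings. The higher-order coefficients are arbitrary and need not be generic. We also show that the pattern of Pati–Salam breaking in these vacua is the only one compatible with this mechanism in the model.

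## 1. Introduction

The quarks and leptons of one generation, together with a right-handed neutrino, fill two multiplets of the Pati–Salam group [1] and a single spinor of $SO(10)$. The free fermionic formulation of the heterotic string [2] yields three generation models that retain this structure. In these models $SO(10)$ is broken by Wilson lines, and states with fractional electric charge are then unavoidable [3]. In the exophobic Pati–Salam models of ref. [4] all such states are massive string modes.

Christodoulides, Faraggi and Rizos [5] exhibited an exophobic model with a cubic Yukawa coupling for exactly one family. They also found flat directions of its cubic superpotential along which the charged spectrum reduces to that of the Minimal Supersymmetric Standard Model (MSSM). Later work derived general conditions for the top quark coupling [6], treated an exophobic $SU(6)\times SU(2)$ model [7], and classified asymmetric Pati–Salam models [8].

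The vacua of ref. [5] leave two questions open. The first is whether they survive the non-renormalisable terms. Monomials of the superpotential $W$, such as $\Phi_{23}\bar\Phi_{12}\Phi_{13}^-$, have non-zero vacuum expectation values (VEVs) there, so no unbroken symmetry keeps $W$ at zero. The second concerns the Higgs pair, which is light because two terms of a determinant cancel. Since the VEVs are about a tenth of the string scale, even a correction of high order can spoil this cancellation.

Such questions have been addressed in other models. Flat directions valid to all orders are known in standard-like free fermionic models [9], whose massless spectra include fractional charges. The flipped $SU(5)$ model has been solved through sixth order [10]. The work closest to ours is that of Kappl et al. [11], who realised the $Z_4^R$ symmetry of ref. [12] in a $Z_2\times Z_2$ orbifold without fractionally charged exotics. We take from them the idea of using an unbroken $R$ symmetry to cancel $W$, to reduce the number of $F$-terms and to protect the Higgs pair. They infer the existence of vacua by counting equations, and they state two caveats: the superpotential is assumed to be generic, and the solutions might lie at VEVs too large to be controlled. Their decoupling of extra states also assumes that every allowed coupling is non-zero.

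In this paper we settle both questions for the model of ref. [5], on a new branch of vacua and without such assumptions. We find a solution at which the linearised flatness equations have maximal rank and all extra coloured states are massive at cubic level. It therefore extends to every order, with VEVs set by the Fayet–Iliopoulos term. We know of no earlier all-order vacuum of an exophobic Pati–Salam model. The flavour structure is not realistic, as we explain in section 4.3.

## 2. The exophobic Pati–Salam model

The model of ref. [5] is generated by the vector $\mathbf 1$ and by

$$
\begin{aligned}
S&=\{\psi^\mu,\chi^{1,\dots,6}\}, \qquad e_i=\{y^i,\omega^i|\bar y^i,\bar\omega^i\},\quad i=1,\dots,6,\\
b_1&=\{\chi^{34},\chi^{56},y^{34},y^{56}|\bar y^{34},\bar y^{56},\bar\eta^1,\bar\psi^{1,\dots,5}\},\\
b_2&=\{\chi^{12},\chi^{56},y^{12},y^{56}|\bar y^{12},\bar y^{56},\bar\eta^2,\bar\psi^{1,\dots,5}\},\\
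z_1&=\{\bar\phi^{1,\dots,4}\},\qquad z_2=\{\bar\phi^{5,\dots,8}\},\qquad \alpha=\{\bar\psi^{4,5},\bar\phi^{1,2}\}.
\end{aligned}\tag{2.1}
$$

We set $x=\{\bar\psi^{1,\dots,5},\bar\eta^{1,2,3}\}$ and $b_3=b_1+b_2+x$. The gauge group is

$$SU(4)\times SU(2)_L\times SU(2)_R\times U(1)^3\times SU(2)^4\times SO(8),$$

and no sector containing $\alpha$ gives massless states [5].

We label a chiral multiplet by the sector $\sigma=\beta+\sum_i n_ie_i$ of its scalar component. Write the generalised GSO phases as $e^{i\pi(\sigma|v)}$. Then $(\sigma|v)=(\beta|v)+\sum_i n_i(e_i|v)$ modulo 2, and the phases of ref. [5] give table 1.

| | $e_1\dots e_6$ | $b_1$ | $b_2$ | $x$ | $z_1$ | $z_2$ | $\alpha$ |
|---|---|---|---|---|---|---|---|
| $e_1$ | 000000 | 0 | 0 | 0 | 0 | 0 | 1 |
| $e_2$ | 001001 | 0 | 0 | 0 | 1 | 1 | 0 |
| $e_3$ | 010110 | 0 | 0 | 0 | 1 | 0 | 0 |
| $e_4$ | 001010 | 0 | 0 | 1 | 1 | 0 | 1 |
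| $e_5$ | 001100 | 1 | 0 | 0 | 1 | 1 | 1 |
| $e_6$ | 010000 | 0 | 1 | 0 | 1 | 0 | 0 |
| $b_1$ | 000010 | 1 | 0 | 1 | 0 | 1 | 0 |
| $b_2$ | 000001 | 0 | 1 | 1 | 1 | 0 | 0 |
| $b_3$ | 000111 | 0 | 0 | 1 | 0 | 1 | 0 |
| $b_1+x$ | 000110 | 1 | 1 | 1 | 1 | 1 | 0 |
| $b_2+x$ | 000101 | 1 | 1 | 1 | 0 | 0 | 0 |
| $b_3+x$ | 000011 | 1 | 1 | 1 | 1 | 1 | 0 |
| $b_2+x+z_2$ | 010111 | 0 | 1 | 1 | 1 | 1 | 1 |

*Table 1: The phases $(\text{row}|\text{column})$.*

A scalar survives when the total fermion number of the fermions in $v$ equals $(\sigma|v)$ modulo 2 for every $v$. A periodic complex fermion has charge $+\frac12$ for even fermion number and $-\frac12$ for odd fermion number. In chiral multiplets the periodic $\chi$'s have charge $+\frac12$.

The untwisted sector gives the following fields.

- Sextets $D_k,\bar D_k$, $k=1,2,3$, with $Q_k=\pm1$.
- Singlets $\Phi_{jk}$ and $\Phi^-_{jk}$, $j<k$, with $(Q_j,Q_k)=(1,1)$ and $(1,-1)$, and the oppositely charged $\bar\Phi_{jk},\bar\Phi^-_{jk}$.
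- Six neutral moduli $\Phi_i$, built on $\bar y^i\bar\omega^i$.

The twisted fields that we need are in table 2, whose last two columns are defined in section 3. Our $F_j,\bar F_j,H$ are the $F_{jL},\bar F_{jR},F_{1R}$ of ref. [5].

| field | representation | $\beta$ | $n_1\dots n_6$ | $2(Q_1,Q_2,Q_3)$ | $\rho_2$ | $(R,C)$ |
|---|---|---|---|---|---|---|
| $H$ | $(4,1,2)$ | $b_1$ | 001111 | $(-1,0,0)$ | 1 | $(0,0)$ |
| $\bar F_2$ | $(\bar4,1,2)$ | $b_1$ | 000110 | $(1,0,0)$ | 1 | $(2,1)$ |
| $F_1$ | $(4,2,1)$ | $b_2$ | 100001 | $(0,-1,0)$ | 0 | $(1,1)$ |
| $\bar F_1$ | $(\bar4,1,2)$ | $b_2$ | 000001 | $(0,-1,0)$ | 0 | $(3,1)$ |
| $F_2$ | $(4,2,1)$ | $b_3$ | 111000 | $(0,0,-1)$ | 1 | $(2,0)$ |
| $\bar F_4$ | $(\bar4,1,2)$ | $b_3$ | 011000 | $(0,0,-1)$ | 1 | $(0,0)$ |
| $F_3$ | $(4,2,1)$ | $b_3$ | 010100 | $(0,0,1)$ | 1 | $(2,0)$ |
| $\bar F_3$ | $(\bar4,1,2)$ | $b_3$ | 110100 | $(0,0,1)$ | 1 | $(0,0)$ |
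| $h_2$ | $(1,2,2)$ | $b_1+x$ | 000010 | $(0,1,1)$ | 3 | $(1,1)$ |
| $h_3$ | $(1,2,2)$ | $b_1+x$ | 001011 | $(0,-1,-1)$ | 3 | $(1,0)$ |
| $h_1$ | $(1,2,2)$ | $b_2+x$ | 010010 | $(-1,0,-1)$ | 0 | $(2,1)$ |
| $D_4$ | $(6,1,1)$ | $b_2+x$ | 110010 | $(-1,0,-1)$ | 0 | $(0,1)$ |
| $\chi_\pm$ | singlets | $b_2+x$ | 110010 | $(1,\pm2,1)$ | 0 | $(2,1)$ |
| $\zeta_{3,4},\bar\zeta_{3,4}$ | singlets | $b_2+x$ | 110010 | $\pm(1,0,-1)$ | 0 | $(2,1)$ |
| $\zeta_7$ | singlet | $b_2+x$ | 000000 | $(1,0,-1)$ | 0 | $(0,0)$ |
| $\bar\zeta_7$ | singlet | $b_2+x$ | 000000 | $(-1,0,1)$ | 2 | $(2,0)$ |
| $Z_1$ | $8_c$ of $SO(8)$ | $b_2+x+z_2$ | 010011 | $(-1,0,1)$ | 0 | $(0,0)$ |

*Table 2: All twisted Pati–Salam multiplets, and all fields of the second twisted plane that are singlets of the hidden $SU(2)^4$.*

The table follows from table 1. It corrects misprints in the printed entries for $h_2$, $h_3$ and $\chi_\pm$ in ref. [5], and agrees with the doublet mass matrix and the $D$-terms given there.

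Completeness in the second plane matters below, so we spell it out. For $\beta=b_2+x$ we have $n_3=n_4=0$ and

$$(\sigma|e_3)=(\sigma|z_2)=n_2+n_5,\quad (\sigma|e_4)=1+n_5,\quad (\sigma|z_1)=n_2+n_5+n_6,\quad(\sigma|\alpha)=n_1+n_5 .$$

A massless state has one right-moving oscillator.

- The first equality excludes $\bar y^3$, $\bar\omega^3$ and $\bar\phi^{5,\dots,8}$.
- The oscillators $\bar\omega^4$ and $\bar y^4$ require $n=0$, and give $\zeta_7$ and $\bar\zeta_7$.
- The oscillators $\bar\phi^{1,\dots,4}$ give doublets of the hidden $SU(2)$'s, as do the sectors $b_2+x+z_1$.
- Every other oscillator requires $n_2=n_5=1$ and $n_6=0$. For $n_1=0$ this gives $h_1$. For $n_1=1$ it gives $D_4$, $\chi_\pm$, $\zeta_{3,4}$ and $\bar\zeta_{3,4}$.

For $\beta=b_2+x+z_2$ the phases with $e_3,e_4,z_1,\alpha$ must all vanish. The only solution is $n=010011$, which gives $Z_1$.

We denote the Standard Model components of $F_j$ by $Q_j,L_j$, those of $\bar F_j$ by $u^c_j,d^c_j,e^c_j,\nu_j$, and those of $h_j$ by $h^u_j,h^d_j$. The field $H$ contains a singlet $\nu_H$ and a triplet $d_H$. A sextet $D$ contains a triplet $T(D)$ and an antitriplet $\bar T(D)$.

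## 3. The superpotential and its discrete symmetries

The cubic terms that contain Pati–Salam multiplets are [5]

$$
\begin{aligned}
W_{\rm PS}={}&\bar F_2F_3h_1+\bar F_2\bar F_3D_4+h_1h_1\Phi_{13}+h_2h_2\bar\Phi_{23}+h_3h_3\Phi_{23}+h_1h_2\zeta_1\\
&+D_1HH+\bar D_1\bar F_2\bar F_2+D_2(\bar F_1\bar F_1+F_1F_1)+D_3(\bar F_4\bar F_4+F_2F_2)\\
&+\bar D_3(\bar F_3\bar F_3+F_3F_3)+D_4(D_2\chi_-+\bar D_2\chi_++D_4\Phi_{13})+\sum DD'\Phi .
\end{aligned}\tag{3.1}
$$

Here $\zeta_1$ is a singlet of the third plane. The last sum runs over the twelve pairs of untwisted sextets with different $k$, each multiplied by the untwisted singlet of opposite charge. We suppress the non-zero coefficients. That of the first term is $\sqrt2\,g$, where $g$ is the gauge coupling.

We also need the singlet terms

$$
\begin{aligned}
W_{\rm s}={}&\Phi_{13}\,(a_1\bar\Phi_{12}\Phi_{23}^-+a_2\bar\Phi_{23}\bar\Phi_{12}^-)+\bar\Phi_{13}\,(a_3\Phi_{23}\Phi_{12}^-+a_4\Phi_{12}\bar\Phi_{23}^-)\\
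&+\Phi_{13}^-\,(a_5\Phi_{23}\bar\Phi_{12}+a_6\bar\Phi_{12}^-\bar\Phi_{23}^-+a_7Z_1\!\cdot\! Z_1)\\
&+\bar\Phi_{13}^-\,(a_8\Phi_{12}\bar\Phi_{23}+a_9\Phi_{12}^-\Phi_{23}^-+a_{10}\zeta_7^2)+a_{11}\bar\zeta_7\zeta_7\Phi_4 .
\end{aligned}\tag{3.2}
$$

We use only that the $a_i$ are non-zero. All of these terms except $a_7$ were computed in ref. [5]. In the remaining one, the vertex operator of $\Phi_{13}^-$ contains the current $\bar\eta^1\bar\eta^{3*}$, which reverses the two $U(1)$ charges of one $Z_1$. What is left is a non-vanishing two-point function, with the symmetric invariant of the real representation $8_c$. Equivalently, $a_7$ is the gauge coupling of the half-hypermultiplet $(8_c,2)$ in the $N=2$ theory of the second plane.

At every order $W$ obeys two kinds of selection rules besides gauge invariance [13, 14].

First, the sectors in a non-vanishing amplitude add up to zero. Each $n_i$ is therefore conserved modulo 2. So is the coefficient $m$ of $z_2$ in the sector.

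Second, reverse the signs of $\chi^i$, $y^i$ and $\bar y^i$ for $i=2k-1,2k$. This is the rotation of the $k$-th torus by $\pi$. It commutes with the GSO projections. It also preserves the supercurrent, whose internal part is $\sum_i\chi^iy^i\omega^i$, and hence the picture changing operators.

Let $s_k$ be the charge of a scalar under $\chi^{2k-1}+i\chi^{2k}$, and let $Y_i$ be its fermion number in the Ising pair $(y^i,\bar y^i)$. The fermionic partner has charge $s_k-\frac12$ and the same $Y_i$. An amplitude that defines a term of $W$ contains two such fermions. Invariance under the rotation then gives

$$\sum_{\rm fields}\rho_k\equiv2\pmod 4,\qquad \rho_k=2\,(s_k+Y_{2k-1}+Y_{2k}).\tag{3.3}$$

We shall use $\rho_2$. In the first and third twisted planes $s_2=\frac12$. For the fields of those planes in table 2, the $e_i$ projections give $Y_i=(1-n_i)(\sigma|e_i)$ for $i=3,4$. In the second plane $s_2=0$, and only $\bar\zeta_7$ carries a $\bar y^3$ or $\bar y^4$ oscillator. Among the untwisted fields, $\rho_2=2$ for $D_2$, $\bar D_2$ and the four singlets with index 13. It vanishes for all the others, including the moduli.

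Let $N_4$ be the charge under the centre of $SU(4)$, equal to $1,-1,2$ for $4,\bar4,6$. We define

$$R=\rho_2+N_4+2(n_5+m)\pmod 4,\qquad C=n_5+n_6\pmod 2.\tag{3.4}$$

Every term of $W$ has $(R,C)=(2,0)$, as one can check directly in (3.1) and (3.2). The twisted charges are in table 2. The untwisted ones are

$$
\begin{aligned}
(2,0):&\quad D_1,\ \bar D_1,\ D_3,\ \bar D_3,\ \Phi_{13},\ \bar\Phi_{13},\ \Phi_{13}^-,\ \bar\Phi_{13}^-,\\
(0,0):&\quad D_2,\ \bar D_2,\ \text{the eight singlets with index 12 or 23},\ \Phi_1,\dots,\Phi_6 .
\end{aligned}
$$

The twisted fields of the first and third planes that are absent from table 2 have $N_4=0$ and $s_2=\frac12$. They all have odd $R$.

## 4. Flat directions and the top quark Yukawa

Let $z$ be the component of $Z_1$ along a fixed real unit vector. The stabiliser of this vector in the hidden $SO(8)$ is $Spin(7)$. We look for vacua invariant under

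$$G_0=SU(3)\times SU(2)_L\times U(1)_Y\times SU(2)^4\times Spin(7)\times Z_4^R\times Z_2^C .$$

By sections 2 and 3, exactly nineteen fields are invariant under $G_0$:

$$\Phi_{12},\ \bar\Phi_{12},\ \Phi_{12}^-,\ \bar\Phi_{12}^-,\ \Phi_{23},\ \bar\Phi_{23},\ \Phi_{23}^-,\ \bar\Phi_{23}^-,\ \Phi_{1,\dots,6},\ \zeta_7,\ z,\ \nu_H,\ \nu_3,\ \nu_4 .\tag{4.1}$$

We call their span $\mathcal V$, and set all other fields to zero.

### 4.1 Doublet and triplet masses

We begin with the doublets. The field $h_1^u$ has $(R,C)=(2,1)$, so on $\mathcal V$ it can pair only with a doublet of charge $(0,1)$. The doublets of opposite hypercharge are $h^d_{1,2,3}$ and $L_{1,2,3}$, and none of them has this charge. Hence $h_1^u$ is massless to all orders at every point of $\mathcal V$. The terms $h_2h_2\bar\Phi_{23}$ and $h_3h_3\Phi_{23}$ make the other two pairs heavy when $\Phi_{23}\bar\Phi_{23}\neq0$. The doublet mass matrix then has rank exactly two.

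There are eight triplets, from the seven sextets and $H$. There are eleven antitriplets, from the sextets and the four $\bar F_j$. The symmetry splits their mass matrix into three blocks, which we give at cubic level.

The first block pairs $T(D_1),T(\bar D_1),T(D_3),T(\bar D_3)$ with $\bar T(D_2),\bar T(\bar D_2),d_4^c,d_3^c$. The second pairs $T(D_2),T(\bar D_2),d_H$ with $\bar T(D_1),\bar T(\bar D_1),\bar T(D_3),\bar T(\bar D_3)$. They are

$$
M_1=\begin{pmatrix}\bar\Phi_{12}&\bar\Phi_{12}^-&0&0\\ \Phi_{12}^-&\Phi_{12}&0&0\\ \bar\Phi_{23}&\Phi_{23}^-&\nu_4&0\\ \bar\Phi_{23}^-&\Phi_{23}&0&\nu_3\end{pmatrix},\qquad
M_2=\begin{pmatrix}\bar\Phi_{12}&\Phi_{12}^-&\bar\Phi_{23}&\bar\Phi_{23}^-\\ \bar\Phi_{12}^-&\Phi_{12}&\Phi_{23}^-&\Phi_{23}\\ \nu_H&0&0&0\end{pmatrix}.\tag{4.2}
$$

The third block is the single entry $\nu_3\,T(D_4)\,d_2^c$.

Suppose that $\bar\Phi_{12}^-=\Phi_{23}^-=0$. Then $\det M_1\propto\Phi_{12}\bar\Phi_{12}\nu_3\nu_4$, and the minor of $M_2$ without its second column is proportional to $\Phi_{23}\bar\Phi_{23}\nu_H$. Both are monomials, so the suppressed coefficients cannot cause a cancellation. All eight triplets are therefore heavy if

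$$\bar\Phi_{12}^-=\Phi_{23}^-=0,\qquad \Phi_{12}\bar\Phi_{12}\Phi_{23}\bar\Phi_{23}\,\nu_H\nu_3\nu_4\neq0 .\tag{4.3}$$

Three antitriplets stay light. They are $d_1^c$, $\bar T(D_4)$ and the null vector $d_*$ of $M_2$.

The Pati–Salam gauge multiplets absorb the components of $H$ conjugate to $u^c$ and $e^c$. They also absorb one combination of $u^c_3,u^c_4$ and one of $e^c_3,e^c_4$. What remains charged under the Standard Model is three generations and one Higgs pair.

### 4.2 Flatness to all orders

We work in the perturbative effective supergravity of the massless fields, at a fixed value of the dilaton. The anomalous combination is $Q_A=Q_1+2Q_2+Q_3$, with ${\rm Tr}\,Q_A=-72$ [5]. It generates a Fayet–Iliopoulos term [15], which requires $\sum Q_A|\phi|^2=\xi$ with $\xi>0$ of order $g^2M^2/16\pi^2$. Here $M$ is the reduced Planck mass.

We measure the fields in units of $\sqrt\xi$. The non-renormalisable terms of $W$ and the corrections to the canonical Kähler potential are then suppressed by positive powers of

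$$\epsilon=\sqrt\xi/M\propto g .$$

"To all orders" means to all orders in $\epsilon$. We assume nothing about the coefficients of these corrections except that they respect the symmetries.

**Reduction of the equations.** Since $W$ has $R=2$, it vanishes identically on $\mathcal V$. The supergravity conditions $\partial_iW+K_iW=0$ thus reduce to $\partial_iW=0$, and the dilaton $F$-term vanishes.

On $\mathcal V$, the derivative $\partial_iW$ can be non-zero only for a field that is a singlet of the continuous part of $G_0$ and has $(R,C)=(2,0)$. There are exactly five such fields:

$$\Phi_{13},\quad\bar\Phi_{13},\quad\Phi_{13}^-,\quad\bar\Phi_{13}^-,\quad\bar\zeta_7 .\tag{4.4}$$

At leading order their $F$-terms are their coefficients in (3.2).

Likewise, a $D$-term can be non-zero on $\mathcal V$ only for a $G_0$-invariant generator. There is none in $SO(8)$, whose adjoint decomposes as $21+7$. The hypercharge $D$-term vanishes because the fields (4.1) are neutral. This leaves $Q_1,Q_2,Q_3$ and the broken Cartan generator of the Pati–Salam group. With $\mathcal D_k=\sum Q_k|\phi|^2$, the leading-order conditions are

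$$\mathcal D_1=\mathcal D_3=\frac\xi6,\qquad\mathcal D_2=\frac\xi3,\qquad|\nu_H|^2=|\nu_3|^2+|\nu_4|^2.\tag{4.5}$$

At every order, therefore, we have five complex and four real equations on $\mathcal V$.

**The leading-order solution.** Set $\bar\Phi_{12}^-=\Phi_{23}^-=\Phi_i=0$. For any $\Phi_{12},\bar\Phi_{12},\Phi_{23},\bar\Phi_{23}$ and any complex number $w$, the five $F$-terms vanish if

$$\Phi_{12}^-=a_4w\,\Phi_{12},\quad \bar\Phi_{23}^-=-a_3w\,\Phi_{23},\quad z^2=-\frac{a_5}{a_7}\Phi_{23}\bar\Phi_{12},\quad\zeta_7^2=-\frac{a_8}{a_{10}}\Phi_{12}\bar\Phi_{23}.\tag{4.6}$$

Put $A=|\Phi_{12}|^2-|\bar\Phi_{12}|^2$ and $B=|\Phi_{23}|^2-|\bar\Phi_{23}|^2$. Then

$$
\begin{aligned}
\mathcal D_1&=A+|\Phi_{12}^-|^2+\tfrac12\left(|\zeta_7|^2-|z|^2-|\nu_H|^2\right),\\
\mathcal D_2&=A+B-|\Phi_{12}^-|^2-|\bar\Phi_{23}^-|^2,\\
\mathcal D_3&=B+|\bar\Phi_{23}^-|^2+\tfrac12\left(|z|^2-|\zeta_7|^2+|\nu_3|^2-|\nu_4|^2\right).
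\end{aligned}
$$

After eliminating $|\nu_H|^2$, the conditions (4.5) become

$$
\begin{aligned}
|\nu_4|^2&=2|\Phi_{12}^-|^2+2|\bar\Phi_{23}^-|^2,\\
|\nu_3|^2&=A-B+|\Phi_{12}^-|^2-|\bar\Phi_{23}^-|^2+|\zeta_7|^2-|z|^2,\\
\xi/3&=A+B-|\Phi_{12}^-|^2-|\bar\Phi_{23}^-|^2 .
\end{aligned}\tag{4.7}
$$

Choose $|\Phi_{12}|>|\Phi_{23}|>0$, and take $\bar\Phi_{12}$, $\bar\Phi_{23}$ and $w$ non-zero and sufficiently small. All three right-hand sides are then positive, whatever the values of the $a_i$. The first two equations determine $|\nu_4|$ and $|\nu_3|$. A common rescaling of all the VEVs solves the third. The resulting point $\phi_0$ satisfies (4.3), and it has $z\,\zeta_7\,\Phi_{12}^-\neq0$.

No large hierarchy is needed. For illustration, take $a_i=1$ and measure the VEVs in units of $\sqrt{\xi/39}$. One solution is

$$
\begin{gathered}
\Phi_{12}=4,\quad\Phi_{23}=\Phi_{12}^-=2,\quad\bar\Phi_{12}=\bar\Phi_{23}=1,\quad\bar\Phi_{23}^-=-1,\\
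z^2=-2,\quad\zeta_7^2=-4,\quad|\nu_3|^2=17,\quad|\nu_4|^2=10,\quad|\nu_H|^2=27 .
\end{gathered}
$$

**Non-degeneracy.** Differentiate the $F$-terms of the fields (4.4), in that order, with respect to $\bar\Phi_{12}^-,\Phi_{12}^-,z,\zeta_7,\Phi_4$. By (3.2) the resulting matrix is triangular. Its determinant is

$$4\,a_2a_3a_7a_{10}a_{11}\,\bar\Phi_{23}\Phi_{23}\,z\,\zeta_7^2\neq0.\tag{4.8}$$

Next consider the rescalings $\phi_i\to\exp(\sum_at_aQ_i^a)\,\phi_i$, with real $t_a$, generated by the four broken Abelian charges. Each $F$-term has definite charges, so these rescalings preserve $F=0$. The derivative of the four $D$-terms along them is the matrix

$$2\sum_iQ_i^aQ_i^b|\phi_i|^2 .$$

It is positive definite, because the charge vectors of $\Phi_{12}$, $\Phi_{23}$, $\Phi_{12}^-$ and $\nu_H$ are linearly independent.

These two facts show that the Jacobian $J$ of all the flatness equations at $\phi_0$ maps $\mathcal V\cong\mathbb R^{38}$ onto $\mathbb C^5\times\mathbb R^4\cong\mathbb R^{14}$.

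**Extension to all orders.** Choose a 14-dimensional real subspace of $\mathcal V$ on which $J$ is invertible. Write $\phi=\phi_0+\sum_{k\ge1}\epsilon^k\phi_k$, with each $\phi_k$ in this subspace. At order $\epsilon^k$ the full flatness equations read

$$J\phi_k=-P_k(\phi_1,\dots,\phi_{k-1}),\tag{4.9}$$

where $P_k$ is a real polynomial map built from finitely many coefficients of the effective action. This equation has a unique solution for every $k$, whatever those coefficients are.

We have thus obtained a vacuum with $F=D=W=0$ to all orders. If the expansions of the effective action converge, the implicit function theorem gives an exact solution for all sufficiently small $\epsilon$.

The other 24 real coordinates of $\mathcal V$ are free parameters near $\phi_0$. Four of them are gauge directions, so the family has complex dimension ten. The VEVs break the three $U(1)$'s, break the Pati–Salam group to the Standard Model, and break $SO(8)$ to $Spin(7)$.

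The minors found in section 4.1 are non-zero at leading order, and so remain non-zero. The row of $h_1^u$ vanishes by symmetry. The charged spectrum is therefore that of the MSSM throughout the family, to all orders.

### 4.3 Couplings of the light fields

The light up-type Higgs doublet is exactly $h_1^u$. Restricting (3.1) to the light quarks, leptons and doublets gives, up to signs,

$$W_{\rm light}=\sqrt2\,g\left(u_2^cQ_3h_1^u+e_2^cL_3h_1^d+\nu_2L_3h_1^u\right)+d_*\left(\lambda_3Q_3L_3+\lambda_2Q_2L_2\right).\tag{4.10}$$

Here $\lambda_3$ and $\lambda_2$ are proportional to the components of $d_*$ along $\bar T(\bar D_3)$ and $\bar T(D_3)$. Equations (4.2) and (4.3) show that $\lambda_3\ne0$.

The top quark coupling is thus $\sqrt2\,g\,(1+O(\epsilon))$. Only one $u^c$, one $d^c$ and one $e^c$ appear in (4.10), so at most one family becomes massive at leading order. If $L_3$ is identified with the down-type Higgs, (4.10) contains the top, bottom and tau couplings, and $\nu_2$ couples to the Higgs pair as a singlet.

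There is no operator $u^cd^cd^c$ at any order. The light antitriplets have charges $(3,1)$, $(0,1)$ and $(2,0)$, and colour antisymmetry requires two different ones. The $u^c$ would then need charge $(3,0)$, $(1,1)$ or $(0,1)$. The light $u^c$ have charges $(3,1)$, $(2,1)$ and $(0,0)$.

These vacua have definite shortcomings. They have no matter parity, so lepton number violation is allowed, and dimension-five baryon number violation is not forbidden. Moreover, the charges in table 2 allow $h_1^u$ to couple only to $u_2^c$ among the light up-type antiquarks. The up-type Yukawa matrix therefore has rank one at every order.

The last feature is shared by the branch of ref. [5]. There the Pati–Salam VEVs enter the Yukawa couplings through the product $\nu_H\nu_1$. This product and the twisted singlet VEVs all belong to the third plane and have even $n_6$. The light Higgs comes from $h_1$ and $h_2$, which belong to the other two planes and have $n_6=0$. Conservation of $n_6$ excludes $Q_1$, and conservation of the twist then excludes $u^c_3$ and $u^c_4$.

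### 4.4 The symmetry breaking pattern is forced

It is natural to ask whether a different $R$ symmetry would allow a simpler pattern. Consider the group generated by a maximal torus of the gauge group, the sector parities and the three rotations (3.3). Take any $D$-flat configuration that breaks the Pati–Salam group to the Standard Model and has the following properties.

(a) An element of this group that reverses the sign of $W$ is unbroken and forbids the mass term $h_1h_1$.

(b) $\nu_2=0$, so that $h_1^u$ has no cubic mass with $L_3$.

(c) The cubic triplet mass matrix has rank eight.

We show that $\nu_1=0$ and $\nu_3\nu_4\neq0$, and that the Yukawa matrix of $h_1^u$ is singular to all orders.

Write the unbroken element as a Pati–Salam torus element times a transformation $\phi\to i^{q}\phi$ that commutes with the Pati–Salam group. The charges $q$ are real numbers modulo 4, and $q(W)=2$. Put $\delta_k=q(D_k)=-q(\bar D_k)$ and $\delta=\delta_1$.

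By $D$-flatness, $\nu_H$ and some $\nu_j$ are non-zero. Each $\nu_j\ne0$ requires $q(\bar F_j)=-q(H)$. The couplings (3.1) then give

$$\nu_1\ne0\Rightarrow\delta_2=-\delta,\qquad\nu_3\neq0\Rightarrow\delta_3=\delta,\qquad\nu_4\ne0\Rightarrow\delta_3=-\delta .\tag{4.11}$$

They also give $2q(h_1)=2q(D_4)=-\delta-\delta_3$. Condition (a) therefore says that $\delta+\delta_3\neq2$.

Assign the weight $q(D)$ to $T(D)$ and $\bar T(D)$, the weight $2q(H)=2-\delta$ to $d_H$, and the weight $q(\bar F_j)-q(H)$ to $d_j^c$. A non-zero mass entry joins weights that add up to 2. By (c), the eight triplets can be matched with distinct antitriplets through such entries.

For $j=1,3,4$, the field $d^c_j$ has a non-zero entry only if $\nu_j\neq0$, and its weight is then $\delta-2$. The field $d_2^c$ can pair only with $T(D_4)$, through $\nu_3$. Let $N(u)$ be the number of sextets of weight $u$.

We first show that $\delta$ is an even integer. Suppose it is not, so that $\delta-2$ differs from both $\delta$ and $2-\delta$. If the triplets of weights $\delta$ and $2-\delta$ were all matched with sextets, we would have

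$$N(2-\delta)+1\le N(\delta)\le N(2-\delta),$$

which is impossible. So $T(D_4)$ has one of these two weights and is matched with $d_2^c$. Hence $\nu_3\neq0$ and $\delta_3=\delta$. Condition (a) now excludes odd $\delta$, so $\delta$ is not an integer, and $2q(D_4)=-2\delta$ forces $q(D_4)=2-\delta$.

The same counting now gives $N(\delta)=N(2-\delta)$. Every sextet antitriplet of weight $2-\delta$ is therefore matched, including $\bar T(D_4)$. Its partner must be $T(D_2)$ or $T(\bar D_2)$, which thus has weight $\delta$. All the untwisted sextets then have weights $\pm\delta$. This gives $N(\delta)=3$ and $N(2-\delta)=1$, a contradiction.

So $\delta$ is even, and by using the centre of $SU(4)$ we may take $\delta=2$. Then $\delta_3\neq0$ by (a). The triplets $T(D_1)$ and $T(\bar D_1)$ need partners of weight zero, and these can only be $\bar T(D_2)$ and $\bar T(\bar D_2)$. Hence $\delta_2=0$. By (4.11), $\nu_1=0$ and $\delta_3=2$. The only partners of weight zero left for $T(D_3)$ and $T(\bar D_3)$ are $d_4^c$ and $d_3^c$, so $\nu_3\nu_4\neq0$.

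Finally, $F_1$ differs from $\bar F_1$, and $F_2$ from $\bar F_4$, only by the parity $n_1$. Therefore

$$q(F_1\bar F_1F_2\bar F_4)=2q(\bar F_1)+2q(\bar F_4)=(2-\delta_2)+(2-\delta_3)=2 .$$

We also have $q(F_3\bar F_2h_1)=2$ and $2q(h_1)=0$. The nine fields in any term of the Yukawa determinant thus carry total charge $0$. Three allowed couplings would carry $6\equiv2$, so the determinant vanishes.

## 5. Conclusions

We have shown that the exophobic Pati–Salam model of ref. [5] has supersymmetric Minkowski vacua to all orders of perturbation theory. In these vacua the observable gauge group and charged spectrum are those of the MSSM. The Higgs pair is massless because of an unbroken $R$ symmetry, and the top quark has its cubic Yukawa coupling. The flatness and the light Higgs pair, previously established at cubic order, thereby hold at every order and without tuning. In contrast with arguments that count equations, the result does not depend on generic couplings, and the VEVs are parametrically small at weak coupling.

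The construction uses a VEV in the hidden sector and breaks the Pati–Salam group with two $(\bar4,1,2)$ multiplets. Two of the light down-type antiquarks then come from sextets. Under the conditions of section 4.4 the two VEVs are unavoidable, and so is a singular up-type Yukawa matrix.

The result is perturbative. We have not stabilised the dilaton or the remaining moduli, and we have not estimated the radius of convergence in $\epsilon$. Nor do these vacua have the matter parity and full-rank Yukawa matrices that ref. [11] obtains under its genericity assumption. The rank conditions used here involve only cubic couplings, so they can be added to scans of exophobic models, including the asymmetric ones of ref. [8], in search of all-order vacua with these further properties.
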